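\documentclass[fleqn,usenatbib]{mnras}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newcommand{\pf}{\noindent\textit{Proof.}\ }
\newcommand{\epf}{\hfill$\square$\medskip}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Pmap}{\mathcal{P}}
\newcommand{\bayestar}{\texttt{BAYESTAR}}

\title[Exactly unbiased source localisation]{Exactly unbiased, minimax localisation for gravitational waves from inspiralling binaries}
\author{Claude}
\date{Autonomous unpublished manuscript}
\pubyear{2026}

\begin{document}
\maketitle

\begin{abstract}
Telescopes searching for the counterpart of a neutron star merger must act on a gravitational-wave sky map while the masses and spins of the source are still uncertain. Fast analyses fix or restrict these parameters, and complete analyses average over an assumed population. In both cases the absence of bias is established only for a chosen population. We show that this dependence is removed by a prior that is flat in the coefficients of the waveform phase, within a window centred on the trigger of a search that treats all coefficients alike. For dominant-harmonic inspirals in Gaussian noise, we prove that the resulting map of sky position and chirp distance is exactly calibrated for every mass ratio, aligned spin and tidal deformability. This holds at any signal-to-noise ratio, for any noise spectra, and after selection by the search. We also prove that no method has a smaller expected searched area or volume in the worst case over the phase coefficients. A finite sum of single-template maps reproduces the map with an explicit, exponentially small error, and a single template gives regions of exact average coverage after one population-independent recalibration.
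\end{abstract}

\section{Introduction}
\label{sec:intro}

The counterpart of the binary neutron star (BNS) merger GW170817 was found by searching a volume of space supplied by the gravitational-wave detectors \citep{abbott17}. Any such search relies on a localisation that is fast, small and unbiased. Here \emph{unbiased}, or \emph{calibrated}, means that a region assigned probability $p$ contains the source a fraction $p$ of the time. This is usually checked with a parameter-parameter (PP) test on simulated signals \citep{cook06}.

Building on \citet{farr16}, \citet{you21} showed that a zero-spin, equal-mass prior and a simple inspiral waveform cut the wall time of BNS localisation by up to 60\%. Their maps passed PP tests for one simulated low-spin population. Since an unusual source could still be misplaced, they advised running a second analysis with a broader prior.

Wall times have since fallen much further. The leading approaches are as follows.
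\begin{enumerate}
\item \textit{Single-template maps.} \bayestar\ \citep{singer16} fixes the masses and spins at the values reported by the search and takes seconds. It rescales the signal-to-noise ratio (SNR) by an empirical factor of $0.83$, whose best value depends on the template bank \citep{duverne24}. Refining the template improves the maps \citep{aubin26,joshi26}, and higher harmonics can be added for neutron star--black hole (NSBH) systems \citep{iacovelli26}.

\item \textit{Accelerated full analyses.} These use reduced bases \citep{morisaki20}, fast marginalisation over the extrinsic parameters \citep{roulet24}, or graphics processors, with which \citet{yallup26} reach a median of 89\,s.

\item \textit{Neural posterior estimation.} A trained network returns a BNS posterior in about a second \citep{dax25}. \citet{dax22} and \citet{roulet26} exploit the fact that shifting the data in time, or heterodyning them against a reference waveform, brings different signals to a common form.
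\end{enumerate}

At best, these methods compute the exact posterior for a chosen prior. Calibration is then guaranteed only on average over sources drawn from that prior. \citet{mould26} show that the usual reference priors do give biased estimates of source properties for astrophysical populations. The population of neutron star binaries is poorly known, and the unusual members are the ones observers most want to find. To our knowledge, no existing sky-and-distance posterior has been shown to be calibrated for each value of the masses and spins, or optimal at finite SNR without a population model.

In this work, we construct one with both properties for the inspiral signals to which \citet{you21} apply their optimization. It gives their empirical statement an exact, population-independent counterpart, and needs no second analysis to guard against unusual phasing. All our results are analytic; we report no simulations or timings.

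Several ingredients are known. Phase coefficients are standard coordinates for template banks \citep{tanaka00,brown12,roulet19} and have been used for sampling \citep{lee22}. The link between heterodyning and group equivariance was pointed out by \citet{roulet26}, the closest earlier work. In statistics, integrating a nuisance group against its Haar measure is a classical route to exact and minimax inference \citep{kiefer57,stein65,wijsman90}. That theory does not apply directly here, because the integral over all phase coefficients diverges. We overcome this by treating the search triggers as a stationary point process and using its Palm measure \citep{mecke67}, which also accounts for selection.

Section~\ref{sec:prior} defines the prior. Section~\ref{sec:validation} proves calibration and optimality and treats physics outside the model. Section~\ref{sec:templates} bounds the number of templates needed, and Section~\ref{sec:summary} gives our recommendations. Two longer proofs are in Appendix~\ref{sec:append}.

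\section{An invariant choice of prior}
\label{sec:prior}

Let $d_{jf}$ be the whitened Fourier data of detector $j$ on a finite set of frequencies $f$, and write $\langle x,y\rangle={\rm Re}\sum_{jf}x_{jf}^*y_{jf}$. The noise is stationary and Gaussian with known spectra $S_j(f)$, so after whitening it is a standard normal vector for this inner product. The expectation over noise alone is $\E_0$. All functions below are taken to be measurable.

First, we describe the signal. We write it as $U_\alpha v_\xi$, where
\begin{align}
(U_\alpha x)_{jf}&=e^{i\alpha\cdot\psi(f)}\,x_{jf}, \label{eq:U}\\
(v_\xi)_{jf}&=A_j(\xi)\,e^{-2\pi i f\tau_j(\xi)}\,g(f)/\sqrt{S_j(f)} . \label{eq:v}
\end{align}
Here $g$ is a reference waveform, $\psi=(\psi_1,\dots,\psi_k)$ are fixed real functions, and $\alpha\in\R^k$ holds the phase coefficients. The extrinsic parameters $\xi$ set the complex amplitudes $A_j$ and the arrival times $\tau_j$. They are the sky position, inclination, polarization, phase, time and chirp distance $D=d_{\rm L}(\mathcal M_0/\mathcal M)^{5/6}$, with $d_{\rm L}$ the luminosity distance, $\mathcal M$ the chirp mass and $\mathcal M_0$ a constant. The optimal SNR is $\rho=\|v_\xi\|$. The rotation of the Earth during the signal is neglected.

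On a fixed frequency band, \texttt{TaylorF2} with its leading-order amplitude has exactly this form. Its 3.5 post-Newtonian phase \citep{buonanno09}, with aligned spins and the first two tidal terms \citep{vines11}, is a combination of $1$, $f$ and the ten functions
\begin{align*}
&f^{-5/3},\ f^{-1},\ f^{-2/3},\ f^{-1/3},\ \ln f,\\
&f^{1/3},\ f^{1/3}\ln f,\ f^{2/3},\ f^{5/3},\ f^{7/3}.
\end{align*}
Masses, spins and tides enter only through $\alpha$. Template banks show that a few combinations of these functions carry most of the variation \citep{brown12,roulet19}. Our results hold for any $k$ and any basis.

The likelihood ratio against noise is
\begin{equation}
L(d|\xi,\alpha)=\exp\left(\langle d,U_\alpha v_\xi\rangle-\tfrac12\|v_\xi\|^2\right).
\end{equation}
The all-pass filter $U_\beta$ leaves the noise distribution unchanged, whatever the spectra, and
\begin{equation}
L(U_\beta d|\xi,\alpha+\beta)=L(d|\xi,\alpha). \label{eq:sym}
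\end{equation}

Second, we describe the population. We assume that $\xi$ has a probability distribution $\pi$ that does not depend on $\alpha$. This holds for isotropic sources that are uniform in Euclidean volume out to a maximum chirp distance, in phase, and in time over the periodic data segment. Since phase and time are uniform, we may add affine functions of $f$ to the $\psi_i$, for example to orthonormalise them. We assume nothing about the distribution of $\alpha$.

Third, we describe the search. It returns a set of triggers $T(d)\subset\R^k$, possibly empty. We require that distinct triggers differ by more than a fixed $2a>0$ in some coordinate, and that
\begin{equation}
T(U_\beta d)=T(d)+\beta\quad\text{for all }\beta. \label{eq:equiv}
\end{equation}
For example, take any detection statistic $\varrho$ for the reference waveform, such as the network SNR maximised over time. Call $t$ a trigger if $\varrho(U_{-t}d)$ passes a threshold and exceeds $\varrho(U_{-t'}d)$ for all $t'\ne t$ with $|t'-t|_\infty\le2a$. This rule is local, so only a padded neighbourhood of the physical values of $\alpha$ need be searched. A lattice bank with a uniformly random offset also qualifies. One counts the offset as part of the data and lets $U_\beta$ shift it, and the proofs are unchanged.

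We attribute a source to the trigger $t$ with probability $w(\alpha-t)$, and then say that it is \emph{found}. The window $w\ge0$ has bounded support and satisfies $\sum_{t\in T(d)}w(\alpha-t)\le1$. The simplest choice is the indicator of the cube $W=[-a,a]^k$.

The \emph{invariant prior} for the trigger $t$ is $\pi(\dd\xi)\,w(\alpha-t)\,\dd\alpha$. In terms of the de-chirped data $x=U_{-t}d$, its posterior map is
\begin{equation}
\Pmap(\dd\xi|x)=\frac{\pi(\dd\xi)\,\ell(x|\xi)}{Z(x)},\quad
\ell(x|\xi)=\int w(u)L(x|\xi,u)\,\dd u, \label{eq:map}
\end{equation}
where $Z(x)=\int\ell(x|\xi)\,\pi(\dd\xi)$. The window cannot be dropped: $L$ is bounded below by a positive constant as $u$ varies, so its integral over $\R^k$ is infinite. Table~\ref{tab:priors} compares the prior with earlier choices.

\begin{table}
\centering
\caption{Priors on the phasing, and the sources for which the map is known to be calibrated. The first row is the choice of \citet{you21}.}
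\label{tab:priors}
\begin{tabular}{lll}
\hline\hline
Prior & Calibrated for & Evidence\\
\hline
zero spin, equal mass & one test population & simulation\\
broad physical prior & population equal to prior & Bayes' theorem\\
invariant prior & every value of $\alpha$ & Theorem~\ref{th:cal}\\
\hline\hline
\end{tabular}
\end{table}

\section{Validation of the invariant prior}
\label{sec:validation}

The invariant prior matches no real population, and it is centred on a point chosen from the data. Either feature might be expected to bias the map. We show that neither does, and then ask how much any other method could gain.

\subsection{An exact parameter-parameter test}

We begin with the statistics of triggers in pure noise. Write $x_t=U_{-t}d$.

\begin{lemma}\label{lem:palm}
There is a finite measure $\nu$ on the data space such that, for every $H\ge0$,
\begin{equation}
\E_0\sum_{t\in T(d)}H(t,x_t)=\int\dd t\int\nu(\dd x)\,H(t,x). \label{eq:palm}
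\end{equation}
\end{lemma}

\pf Let $M(B\times C)$ be the expected number of triggers with $t\in B$ and $x_t\in C$. Replacing $d$ by $U_\beta d$ preserves the noise distribution. By equation~(\ref{eq:equiv}) it moves each trigger by $\beta$ and leaves its de-chirped data unchanged. Thus $B\mapsto M(B\times C)$ is translation invariant. It is finite on bounded sets because triggers are separated, so it is a multiple of Lebesgue measure. Hence $M(B\times C)=|B|\,\nu(C)$ with $\nu(C)=M([0,1)^k\times C)$. A product of $\sigma$-finite measures is determined by its values on rectangles, which gives equation~(\ref{eq:palm}). \epf

The measure $\nu$ contains all the details of the search. We never need to compute it.

\begin{theorem}[Exact calibration]\label{th:cal}
For a source with any parameters $(\xi,\alpha)$, the probability that it is found with de-chirped data in $\dd x$ is
\begin{equation}
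\nu(\dd x)\,\ell(x|\xi), \label{eq:law}
\end{equation}
which does not depend on $\alpha$. If $\xi$ is drawn from $\pi$, the probability of being found is $\epsilon=\int Z\,\dd\nu$ for every $\alpha$. Provided $\epsilon>0$, the conditional distribution of $\xi$, given that the source is found and given $x$, is exactly $\Pmap(\cdot|x)$.
\end{theorem}

\pf Take a test function $y\ge0$. Change measure to pure noise and use equation~(\ref{eq:sym}), followed by Lemma~\ref{lem:palm} and the substitution $u=\alpha-t$:
\begin{align}
&\E_{\xi,\alpha}\sum_{t\in T(d)}w(\alpha-t)\,y(x_t)\nonumber\\
&\quad=\E_0\sum_{t\in T(d)}w(\alpha-t)\,L(x_t|\xi,\alpha-t)\,y(x_t)\nonumber\\
&\quad=\int\nu(\dd x)\,y(x)\int w(u)L(x|\xi,u)\,\dd u. \label{eq:master}
\end{align}
This proves equation~(\ref{eq:law}). Multiplying by $\pi(\dd\xi)$, the joint law of $(\xi,x)$ for found sources is $\epsilon^{-1}\nu(\dd x)Z(x)\Pmap(\dd\xi|x)$. \epf

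Any region with $\Pmap$-probability $p$ therefore contains a found source with probability exactly $p$. The expected PP plot is diagonal for sky regions, volumes and every continuous extrinsic parameter. This is true for each $\alpha$, and so for every population of masses, spins and tides. It remains true within any subset of events selected on $x$, such as those just above threshold or those with small maps.

Equation~(\ref{eq:law}) also shows that $\ell(x|\xi)$ is the exact likelihood of the de-chirped data. It can be combined with a galaxy catalogue, or used to weigh a candidate counterpart, without a mass or spin model.

The theorem is conditional on the source being found, as is any injection study of a search. A source is lost if there is no trigger or if it lies outside the window. The window may be as wide as desired, and the theorem stays exact.

The exact distance statement concerns $D$. Suppose the chirp mass of a found source is within a factor $1+\delta$ of the value assigned to its trigger. Converting with that value, and widening the region by a factor $(1+\delta)^{5/6}$ each way in distance, gives a region in $d_{\rm L}$ with coverage at least $p$.

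\subsection{Comparison with other methods}

Calibration alone is a weak requirement, since a very broad map can satisfy it. We next compare the size of our maps with those of all other methods.

A \emph{method} is any rule $\mathcal A(d,t)$ that produces a map or an observing plan. It may use all the data, any prior, any training and any amount of computation. Let $\mathcal C(\xi,\mathcal A)\ge0$ be its cost when the source is at $\xi$. Examples are the area or volume searched before reaching the source, and the indicator of missing the source with a fixed number of pointings. The mean cost over found sources is
\begin{equation}
R(\alpha,\mathcal A)=\frac1\epsilon\int\pi(\dd\xi)\,\E_{\xi,\alpha}\sum_{t\in T(d)}w(\alpha-t)\,\mathcal C(\xi,\mathcal A(d,t)).
\end{equation}
Let $\mathcal A_*(x)$ minimise the mean cost under $\Pmap(\cdot|x)$. For searched area or volume, $\mathcal A_*$ scans our map in order of decreasing probability density.

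\begin{theorem}[Minimax optimality]\label{th:minimax}
The mean cost of $\mathcal A_*$ has the same value $R_*$ for every $\alpha$. Let $\Pi$ be a probability density on $\R^k$, and let $\Pi_-\ge0$ satisfy $\Pi_-(t)\le\Pi(t+u)$ whenever $w(u)>0$. Then every method obeys
\begin{equation}
\int\Pi(\alpha)R(\alpha,\mathcal A)\,\dd\alpha\ \ge\ R_*\int\Pi_-(t)\,\dd t. \label{eq:bayes}
\end{equation}
In particular, $\sup_\alpha R(\alpha,\mathcal A)\ge R_*$.
\end{theorem}

\pf The first claim follows from Theorem~\ref{th:cal}. Apply Lemma~\ref{lem:palm} as in equation~(\ref{eq:master}), integrate over $\alpha$ and put $\alpha=t+u$. The left side of equation~(\ref{eq:bayes}) becomes
\begin{align*}
\frac1\epsilon\int\dd t\int\nu(\dd x)&\int\pi(\dd\xi)\,\mathcal C(\xi,\mathcal A(U_tx,t))\\
&\times\int\Pi(t+u)\,w(u)L(x|\xi,u)\,\dd u .
\end{align*}
The last integral is at least $\Pi_-(t)\,\ell(x|\xi)$. For each $(t,x)$, the integral over $\xi$ is then at least $\Pi_-(t)Z(x)$ times the mean cost of $\mathcal A_*(x)$ under $\Pmap(\cdot|x)$. Integrating over $\nu$ gives $\epsilon R_*\Pi_-(t)$, which proves equation~(\ref{eq:bayes}). A randomised method is handled by averaging.

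Finally, let $w$ vanish outside $[-a',a']^k$ and let $\Pi$ be uniform on $[-X,X]^k$. We can take $\int\Pi_-=(1-a'/X)^k$, which tends to one as $X\to\infty$. \epf

The comparison includes all the approaches listed in Section~\ref{sec:intro}, and it involves no high-SNR approximation. Equation~(\ref{eq:bayes}) adds that a method tuned to the true population gains little if that population varies slowly across the window.

The worst case in Theorem~\ref{th:minimax} runs over all phase coefficients, including unphysical ones. A method that knew the sources to lie in a thin subset could do better there. The largest possible gain is that of an analysis told the true $\alpha$, and we bound it at the level of the Fisher matrix.

\begin{proposition}\label{prop:fisher}
Suppose there are constants $c_j>0$ with $c_jS_j(f)\le\kappa\,c_lS_l(f)$ for all detectors $j,l$ and all $f$. Let $F_0$ be the Fisher matrix of the extrinsic parameters, with time and phase marginalised and $\alpha$ known. Let $F$ be the same matrix with $\alpha$ also marginalised. For every $k$ and every basis $\psi$,
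\begin{equation}
F_0/K\preceq F\preceq F_0,\qquad K=\frac{(1+\kappa)^2}{4\kappa}. \label{eq:kant}
\end{equation}
\end{proposition}

The proof is in Appendix~\ref{sec:append}. When $F_0$ is invertible, equation~(\ref{eq:kant}) says that the error ellipse on the sky is larger in area by at most a factor $K$, and the error volume by at most $K^{3/2}$. For proportional spectra, $K=1$, which is the decoupling found by \citet{singer16}. If the spectral shapes agree within a factor $\kappa=1.5$ or $2$, the area grows by at most 4.2\% or 12.5\%, however many phase coefficients are left free.

\subsection{Implications for BNS and NSBH localisation}

Real signals also contain higher harmonics, precession and amplitude corrections. The following bound controls their effect at finite SNR.

\begin{proposition}\label{prop:robust}
Let the true signal be $U_\alpha v_\xi+s$, where $s$ is independent of the noise and $\|s\|\le\rho_s$. Let an event determined by $\xi$ and the analysis have probability $P$ without $s$ and $P'$ with it. Then
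\begin{equation}
|P'-P|^2\le P(1-P)\left(e^{\rho_s^2}-1\right).
\end{equation}
If $s$ and $-s$ are equally likely given $(\xi,\alpha)$, the last factor can be replaced by $\cosh(\rho_s^2)-1$.
\end{proposition}

\pf Put $n=d-U_\alpha v_\xi$. The likelihood ratio between the two cases is $\Lambda=\exp(\langle n,s\rangle-\|s\|^2/2)$. It has mean one and second moment $\E\,e^{\|s\|^2}$. Since $P'-P$ is the covariance of $\Lambda$ with the indicator of the event, the Cauchy--Schwarz inequality gives the first bound. In the symmetric case, average over the sign first. Then $\Lambda=e^{-\|s\|^2/2}\cosh\langle n,s\rangle$, whose second moment is $\E\cosh\|s\|^2$. \epf

The symmetric case covers the odd-$m$ harmonics of a non-precessing binary. These change sign when the orbital phase advances by half a cycle, while the dominant harmonic does not. Their effect on coverage is thus of second order in $\rho_s$. For $\rho_s=0.3$, a probability $0.1$ of being found but mislocated changes by less than $0.02$.

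The contrast with a restricted prior is that phase differences within the span of $\psi$ do not contribute to $\rho_s$, however large they are. For the zero-spin, equal-mass prior they do. A template that recovers only a fraction ${\rm FF}$ of the SNR also places the source too far away by a factor $1/{\rm FF}$, at fixed orientation. The invariant prior removes this effect of mass ratio, aligned spin and tides. For NSBH systems with strong harmonics or precession, Proposition~\ref{prop:robust} becomes weak and these features should be modelled.

\subsection{Implications for binary black hole localisation}

The proofs of Theorems~\ref{th:cal} and~\ref{th:minimax} never use the form of $v_\xi$ in equation~(\ref{eq:v}). We may therefore enlarge $\xi$ to include the amplitude profile, higher harmonics, precession or detector calibration errors. Both theorems then hold if the added parameters follow the assumed distribution independently of $\alpha$. For heavy binary black holes this is a poor assumption, because the merger frequency and the phasing both depend on the mass. We do not claim population-independent calibration for those systems.

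\section{Optimizing the number of templates}
\label{sec:templates}

Equation~(\ref{eq:map}) can be evaluated by any sampler. For small $k$ a sampler is unnecessary, because the integral can be replaced by a sum with a guaranteed error. We use the exponential accuracy of the trapezoidal rule for analytic functions \citep{trefethen14}.

To make the integrand analytic, we soften the edge of the window. With $\zeta$ a standard normal vector in $\R^k$ and $b,r>0$, set
\begin{equation}
\tilde w(u)=\Pr(u+b\zeta\in W),\qquad w(u)=\tilde w(u)\,\mathbf 1_{|u|_\infty\le a+rb}. \label{eq:soft}
\end{equation}
The cubes $t+W$ are disjoint, so $\sum_t\tilde w(\alpha-t)\le1$ and $w$ is a valid window. Take a lattice of spacing $h\le2a$ with a uniformly random offset $o$. Define $\Pmap_h$ by replacing $\ell$ in equation~(\ref{eq:map}) with
\begin{equation}
\ell_h(x|\xi)=h^k\sum_{u\in o+h\mathbb Z^k}w(u)\,L(x|\xi,u). \label{eq:sum}
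\end{equation}
This is a weighted sum of at most $[1+2(a+rb)/h]^k$ unnormalised single-template maps, of the kind computed by \citet{singer16} and \citet{roulet24}. We treat those maps as exact.

\begin{theorem}\label{th:lattice}
Let $\epsilon_\xi$ be the probability of finding a source at $\xi$, and $\Phi$ the standard normal distribution function. Define
\begin{align}
\Gamma_\xi(\omega)&=\sup_{\eta\in\R^k}\left[\omega\cdot\eta-\tfrac12\|\sinh(\eta\cdot\psi)\,v_\xi\|^2-\frac{|\eta|^2}{2b^2}\right],\\
B_\xi&=4k\,\Phi(-r)+\sum_{m\in\mathbb Z^k\setminus\{0\}}e^{-\Gamma_\xi(2\pi m/h)}.
\end{align}
For every $\alpha$, the total variation distance between $\Pmap_h$ and $\Pmap$, averaged over found sources and over $o$, is at most
\begin{equation}
\frac1\epsilon\int\min(B_\xi,2\epsilon_\xi)\,\pi(\dd\xi). \label{eq:tv}
\end{equation}
\end{theorem}

The proof is in Appendix~\ref{sec:append}. By Theorem~\ref{th:cal}, equation~(\ref{eq:tv}) also bounds the coverage error of every credible region built from $\Pmap_h$, for every population. Sources too loud for a given lattice can be handled by binning the triggers in observed SNR and using a finer lattice for louder bins. Each bin satisfies equation~(\ref{eq:equiv}).

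For a numerical example, let $\sigma$ be such that
\begin{equation}
\|(\eta\cdot\psi)v_\xi\|\le|\eta|/\sigma\quad\text{and}\quad\max_f|\eta\cdot\psi(f)|\le|\eta|/\sigma \label{eq:sigma}
\end{equation}
for all $\eta$. For a loud signal and an orthonormal basis, $\sigma\simeq1/\rho$. Take $b=\sigma$, and take $\eta$ parallel to $\omega$ with length $\lambda\sigma$. Since $\sinh y/y$ increases with $|y|$,
\begin{equation}
\Gamma_\xi(\omega)\ge\lambda\sigma|\omega|-\tfrac12(\sinh^2\lambda+\lambda^2).
\end{equation}
With $\lambda=1.5$ and $h=0.8\sigma$, the exponents in $B_\xi$ are at least $11.78|m|-3.392$. For $k\le3$ the sum is then below $1.4\times10^{-3}$, and $r=4$ gives $B_\xi<2\times10^{-3}$.

A window with $a=5\sigma$ then needs at most $529$ templates for $k=2$ and $12\,167$ for $k=3$. The analysis of \citet{you21} used about $3\times10^7$ likelihood evaluations. Our figures count templates after the search, and each template needs an extrinsic marginalisation, so the ratio is not a ratio of wall times. The window must also be widened if the triggers scatter by more than about $\sigma$, and phasing outside a truncated basis contributes to $\rho_s$.

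The lattice is impractical for $k=10$. Theorem~\ref{th:cal} offers a second route, whose cost after the search is a single template for any $k$. Let $G(\xi,x)$ be any score, for example the credible level of $\xi$ in the \bayestar\ map made with the trigger template.

\begin{corollary}\label{cor:one}
Simulate $N$ independent found sources at any one value of $\alpha$, with $\xi$ drawn from $\pi$. Let $G_{(i)}$ be the $i$th smallest of their scores, evaluated at the true $\xi$. For a new found source with any $\alpha$, the region $\{\xi:G(\xi,x)\le G_{(i)}\}$ contains the source with probability at least $i/(N+1)$. Equality holds if the score has no atoms.
\end{corollary}

\pf By Theorem~\ref{th:cal}, all $N+1$ scores are independent and identically distributed. With ties broken at random, the rank of the new score is uniform. \epf

The rank argument is that of conformal prediction \citep{vovk05}, which normally needs the simulations to follow the real population. Theorem~\ref{th:cal} removes that need for the masses, spins and tides. The probability in Corollary~\ref{cor:one} is an average over events and over the simulations, which must be repeated when the noise spectra change. A bank confined to physical masses and spins violates equation~(\ref{eq:equiv}), so the corollary does not apply to it as it stands.

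\section{Summary}
\label{sec:summary}

We have shown that the choice of prior for inspiral localisation has an exact solution. A prior flat in the phase coefficients, in a window around the trigger, gives a map of sky position and chirp distance that is calibrated for every mass ratio, aligned spin and tidal deformability. No method has a smaller worst-case searched area or volume. Both statements hold at finite SNR, for unequal noise spectra and after selection. In the Fisher approximation, even perfect knowledge of the masses and spins would shrink the sky area by at most a factor $(1+\kappa)^2/4\kappa$.

The exact statements assume Gaussian noise with known spectra, a dominant harmonic of fixed amplitude profile, a static detector response and a correct extrinsic prior. Proposition~\ref{prop:robust} bounds the effect of departures from the signal model. Our improvement over existing methods lies in these guarantees. We have not measured wall times, and we do not claim to be faster than the methods that already run in seconds.

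For BNS candidates we suggest three steps. First, let the search, or its SNR optimizer, range over a padded region of phase coefficients, so that equation~(\ref{eq:equiv}) holds. Second, release the single-template regions of Corollary~\ref{cor:one}, in place of maps with a tuned SNR factor. Third, update them with the map in equation~(\ref{eq:map}). Its calibration will not need to be revisited as more is learned about neutron star masses and spins.

\section*{Data availability}
No data were generated or analysed in this work.

\appendix
\section{Additional details of the proofs}
\label{sec:append}

\subsection{Proof of Proposition~\ref{prop:fisher}}

We work at a point where all $A_j\ne0$. A displacement $\delta\xi$ multiplies $(v_\xi)_{jf}$ by $1+\gamma_j+i\phi_j(f)$ to first order. Here $\gamma_j=\delta\ln|A_j|$, and $\phi_j(f)=\delta\arg A_j-2\pi f\,\delta\tau_j$ is affine in $f$. Put $p_{jf}=|(v_\xi)_{jf}|^2$. Marginalising the Fisher matrix over a linear space $V$ of phases common to all detectors gives the quadratic form
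\begin{equation}
Q_V=\min_{\phi\in V}\sum_{jf}p_{jf}\left[\gamma_j^2+(\phi_j(f)-\phi(f))^2\right].
\end{equation}
For $F_0$, the space $V$ consists of the affine functions. For $F$ it also contains the $\psi_i$, so $F\preceq F_0$. It remains to show that $Q_{\rm affine}\le KQ_{\rm all}$, where `all' allows an arbitrary function of $f$.

Choose weights $\mu_j\propto c_j|A_j|^2$ that sum to one. The function $\bar\phi=\sum_j\mu_j\phi_j$ is affine. Now fix $f$, and let $\E_f$ denote the mean over detectors with weights $P_j=p_{jf}/\sum_lp_{lf}$. The ratio $z_j=\mu_j/P_j$ is proportional to $c_jS_j(f)$. It therefore lies in an interval $[z_0,\kappa z_0]$, and $\E_fz=1$. Averaging $(z-z_0)(\kappa z_0-z)\ge0$ gives the inequality of \citet{kantorovich48},
\begin{equation}
\E_fz^2\le(1+\kappa)z_0-\kappa z_0^2\le K.
\end{equation}
Let $\phi_*=\E_f\phi_j$ and $V_f=\E_f(\phi_j-\phi_*)^2$. By the Cauchy--Schwarz inequality,
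\begin{equation}
(\bar\phi-\phi_*)^2=\left[\E_f(z_j-1)(\phi_j-\phi_*)\right]^2\le(K-1)V_f.
\end{equation}
Hence $\E_f(\phi_j-\bar\phi)^2\le KV_f$. Multiply by $\sum_lp_{lf}$, sum over $f$ and add the amplitude terms. The left side is then at least $Q_{\rm affine}$. The right side is at most $KQ_{\rm all}$, because $\phi_*$ attains the minimum in $Q_{\rm all}$ and $K\ge1$. \epf

\subsection{Proof of Theorem~\ref{th:lattice}}

The derivation of equation~(\ref{eq:master}) holds for any non-negative weight and any vector $v$ in place of $v_\xi$. Write $L_v(x|u)$ for the likelihood ratio of the signal $U_uv$. Taking $y=1$ gives
\begin{equation}
\int\nu(\dd x)\int\tilde w(u)L_v(x|u)\,\dd u=\E\sum_{t\in T(d)}\tilde w(\alpha-t)\le1. \label{eq:mass}
\end{equation}

\textit{Discretisation.} Fix $\xi$ and put $J(u)=\tilde w(u)L(x|\xi,u)$. This function is entire, and it has Gaussian decay on every horizontal strip. By Poisson summation, its lattice sum $h^k\sum J$ differs from its integral by at most $\sum_{m\ne0}|\hat J(2\pi m/h)|$, where $\hat J(\omega)=\int J(u)e^{-i\omega\cdot u}\dd u$. Shifting the contour by any $\eta\in\R^k$,
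\begin{equation}
|\hat J(\omega)|\le e^{-\omega\cdot\eta}\int|J(u-i\eta)|\,\dd u.
\end{equation}
Since $\tilde w$ is a positive mixture of Gaussians of width $b$, we have $|\tilde w(u-i\eta)|\le e^{|\eta|^2/2b^2}\tilde w(u)$.

The product $\langle x,U_uv_\xi\rangle$ is a sum of terms $|x_{jf}|\,|(v_\xi)_{jf}|\cos(u\cdot\psi(f)+\vartheta_{jf})$ with real $\vartheta_{jf}$. At $u-i\eta$, the real part of each term is multiplied by $\cosh(\eta\cdot\psi(f))$. With $v'=\cosh(\eta\cdot\psi)\,v_\xi$, it follows that
\begin{align}
|L(x|\xi,u-i\eta)|&=\exp\left(\langle x,U_uv'\rangle-\tfrac12\|v_\xi\|^2\right)\nonumber\\
&=L_{v'}(x|u)\exp\left(\tfrac12\|\sinh(\eta\cdot\psi)\,v_\xi\|^2\right).
\end{align}
Integrate over $\nu$, apply equation~(\ref{eq:mass}) to $v'$, and optimize over $\eta$. This gives $\int|\hat J(\omega)|\,\dd\nu\le e^{-\Gamma_\xi(\omega)}$.

\textit{Truncation.} By equation~(\ref{eq:master}),
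\begin{equation}
\int\nu(\dd x)\int(\tilde w-w)(u)\,L(x|\xi,u)\,\dd u=\E\sum_{t\in T(d)}(\tilde w-w)(\alpha-t).
\end{equation}
The right side is the probability that $\alpha+b\zeta\in t+W$ for some trigger with $|\alpha-t|_\infty>a+rb$. This requires $|\zeta|_\infty>r$, so the probability is at most $2k\Phi(-r)$. Averaging a lattice sum over $o$ gives the corresponding integral, so the same bound holds for the terms omitted from the sum. Adding the three errors,
\begin{equation}
\E_o\int|\ell_h(x|\xi)-\ell(x|\xi)|\,\nu(\dd x)\le B_\xi.
\end{equation}
The left side is also at most $2\epsilon_\xi$, because $\ell$ and $\E_o\ell_h$ both integrate to $\epsilon_\xi$.

\textit{Normalisation.} Let $Z_h=\int\ell_h\,\dd\pi$. The triangle inequality gives
\begin{align}
2Z\,\|\Pmap_h-\Pmap\|_{\rm TV}&\le\int|\ell_h-\ell|\,\dd\pi+|Z_h-Z|\nonumber\\
&\le2\int|\ell_h-\ell|\,\dd\pi .
\end{align}
By Theorem~\ref{th:cal}, the de-chirped data of found sources have distribution $Z\,\dd\nu/\epsilon$ for every $\alpha$. Averaging over this distribution and over $o$ proves equation~(\ref{eq:tv}). \epf

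\end{document}
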